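# An exact local fluctuation theorem and the finite size effects in chains of interacting cat maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

The local fluctuation theorem for chains of Anosov maps carries an error proportional to the observation time, so it gives no prediction for a subsystem of fixed size. For chains of cat maps we construct a local entropy creation rate for which this error is absent, even for one site. The rate depends only on the trajectory of the subsystem and differs from the usual one by a boundary term. For the usual rate we compute the error. In the chain simulated by Gallavotti and Perroni, the slope of the fluctuation relation for $V$ sites at coupling $\varepsilon$ is $1-14\varepsilon^2/(9V)+O(\varepsilon^4/V)$, uniformly in the length of the chain. We also determine the deviation from the Gaussian variance, which their experiment left open.

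## 1 Introduction

The fluctuation theorem of Gallavotti and Cohen, [GC], concerns events that are too rare to be seen in a large system. For this reason Gallavotti proposed a local version, [G1]. Take $V$ consecutive sites in a chain of weakly coupled Anosov maps, and define their entropy creation rate from the corresponding block of the Jacobian matrix. Let $p$ be its average over a time $\tau$, divided by its stationary mean $V\eta_+$. The distribution of $p$ satisfies

$$\log\frac{\pi_\tau(p)}{\pi_\tau(-p)}=\tau V\eta_+\,p+O(\tau+V).\tag{1.1}$$

At fixed $V$ the remainder has the same order as the main term. Gallavotti and Perroni, [GP], nevertheless measured slopes compatible with 1 for $V=1,3,6$ in a chain of cat maps with coupling $\varepsilon=0.1$. They also saw a deviation of about 1% between the variance of $p$ and its Gaussian prediction, but could not establish its significance.

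The rigorous local results known to us let the window grow. Maes, [M], and Maes, Redig and Verschuere, [MRV], proved local fluctuation theorems for space–time Gibbs states and interacting particle systems. Bonetto, Falco and Giuliani, [BFG], proved a large deviation principle for large blocks of the Jacobian of coupled cat maps. Small windows were studied in [AES] and by Michel and Searles, [MS], who obtained a modified slope by assuming a linear relation between the dissipation inside and outside the window.

Here $V$ stays fixed, and we prove two things.

1. A boundary correction to the local rate removes the term $O(\tau)$ from (1.1). For the chain of [GP] this holds for $|\varepsilon|<1/9$, which is the whole range in which the map is a diffeomorphism. At weak coupling the remainder is $O(V)$, uniformly in the length of the chain.
2. For the uncorrected rate the term $O(\tau)$ is really present. In the chain of [GP] it equals $-7\varepsilon^4p\,\tau$ to leading order. For other couplings it can be as large as the main term, however small $\varepsilon$ is.

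The first result builds on two known ideas. A likelihood ratio between a history and its time reverse obeys an exact symmetry, [M], [MRV]. Suitable factors of Hölder Gibbs states are again Gibbs states, [CU], [Pi]. What has to be shown is that the ratio is the time sum of an observable of the subsystem, close to the block Jacobian, with bounds independent of the surrounding chain. The second result uses a Fourier expansion. Fourier methods for a single perturbed cat map appear in [FR], and perturbative tests of its fluctuation relation in [Po].

Section 2 defines the models. Section 3 states and proves the results, and Section 4 compares them with the experiment. Two appendices contain the estimates that are uniform in the size of the chain.

## 2 Description of the system

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $S\in SL(2,\mathbb Z)$ be hyperbolic with expansion factor $\Lambda>1$. A periodic chain of $L\ge4$ sites has phase space $\mathbb T^{2L}$, on which $S$ acts site by site. The coupled map is

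$$\widetilde S(x)_i=Sx_i+\varepsilon f_i(x),\qquad f_i(x)=f(x_{i-1},x_i,x_{i+1}),\tag{2.1}$$

where $f$ is a trigonometric polynomial with values in $\mathbb R^2$.

As in [G1], [GP], the reversible system is $\mathcal S(x,y)=(\widetilde Sx,\widetilde S^{-1}y)$, with time reversal $\mathcal I(x,y)=(y,x)$. Its SRB distribution is $\mu=\mu_+\times\mu_-$, where $\mu_\pm$ are those of $\widetilde S^{\pm1}$.

The letter $V$ denotes both an interval of sites and its length. Let $\sigma_V$ be minus the logarithm of the determinant of the $V\times V$ block of $\partial\widetilde S$, and let $\sigma$ be the same quantity for the whole chain. The local rate of [G1], [GP] is

$$\eta_V(x,y)=\sigma_V(x)-\sigma_V(\widetilde S^{-1}y).\tag{2.2}$$

For an observable $R$ put $\Gamma(R)=\lim_\tau\tau^{-1}\log\int\exp\big(\sum_{t=0}^{\tau-1}R\circ\mathcal S^t\big)d\mu$. Set $\lambda_V(s)=\Gamma(-s\eta_V)$, so that $V\eta_+=-\lambda_V'(0)$, and define

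$$\zeta(p)=\inf_s\,[\lambda_V(s)+spV\eta_+],\qquad \mathsf x(p)=\frac{\zeta(p)-\zeta(-p)}{V\eta_+}.\tag{2.3}$$

Here $\zeta$ is the exponential rate of $\pi_\tau$, and $\mathsf x$ is the large $\tau$ form of the function plotted in [GP]. The fluctuation relation is $\mathsf x(p)=p$, or equivalently $\lambda_V(s)=\lambda_V(1-s)$.

We use the standard theory of the pressure $P$ and of equilibrium states for Hölder potentials, [B], [R]. Constants $C$ do not depend on $V,L,\tau$.

**Range of couplings.** Let $\mathcal G_t$ be the exponentially decaying matrices for which $u_t=\sum_{t'}\mathcal G_{t-t'}\varphi_{t'}$ is the bounded solution of $u_{t+1}-Su_t=\varphi_t$. With the $\ell^1$ norm on $\mathbb R^2$, define

$$\frac1{\varepsilon_*}=\max\Big\{\sum_j\sup|S^{-1}\partial_jf_0|,\ \ \sum_{j,t}\sup|\mathcal G_t\,\partial_jf_0|,\ \ \frac{\sup|f|}{\pi}\Big\}.\tag{2.4}$$

We always assume $|\varepsilon|<\varepsilon_*$.

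**The chain of [GP].** Let $(Tv)_i=v_{i-1}+v_i+v_{i+1}$. The simulated map is $(\xi,\xi')\mapsto(\xi+\xi'+\frac\varepsilon{2\pi}F,\ \xi+2\xi')$ modulo 1, where

$$F_i=\sin\beta_i+\sin\gamma_i,\qquad\beta=2\pi T\xi,\qquad\gamma=2\pi T(\xi+\xi').$$

In the variables $x_i=(\beta_i,\gamma_i)$ it takes the form (2.1):

$$(\beta,\gamma)\mapsto(\gamma+\varepsilon TF,\ \ 3\gamma-\beta+\varepsilon TF).\tag{2.5}$$

In either set of variables,

$$\sigma_V=-\log\det\big(1+\varepsilon\,T_V\,\mathrm{diag}(g_i)_{i\in V}\big),\qquad g_i=2\cos\beta_i+\cos\gamma_i,\tag{2.6}$$

where $T_V$ is the block of $T$. For this chain we assume that 3 does not divide $L$, as in all the simulations. Then $T$ is nonsingular, and the change of variables is a finite covering which preserves the statistics of $\eta_V$. We work with (2.5).

For (2.5) one has $\varepsilon_*=1/9$. The first entry of (2.4) is 9 and the third is $12/\pi$. For the second, a forcing $(\varphi_t,\varphi_t)$ gives

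$$u^\gamma_{t+1}-3u^\gamma_t+u^\gamma_{t-1}=\varphi_t-\varphi_{t-1},\qquad u^\beta_{t+1}=u^\gamma_t+\varphi_t.$$

The first equation has Green function $-\Lambda^{-|t|}/\sqrt5$, so the second entry is at most $3(1+4/\sqrt5)<9$. If $|\varepsilon|\ge1/9$, the Jacobian vanishes where all $g_i=-1/(3\varepsilon)$.

**Shadowing orbits.** Say that a function $\Phi$ on $\mathbb T^{2L}$ is *localized at $i$* if $|\Phi|\le C|\varepsilon|$ and, for a fixed $\kappa>0$,

$$|\Phi(y)-\Phi(y')|\le C|\varepsilon|\sum_{j,t}e^{-\kappa(|i-j|+|t|)}\,d(S^ty_j,S^ty'_j).\tag{2.7}$$

Such functions are Hölder continuous. At weak coupling, estimates of the following kind go back to [PS], [BK].

**Lemma 1.** *The map $\widetilde S$ is an Anosov diffeomorphism, and $H\widetilde S=SH$ for the Hölder homeomorphism*

$$H_i(x)=x_i-\varepsilon\sum_t\mathcal G_{-t}f_i(\widetilde S^tx).\tag{2.8}$$

*Let $h=H^{-1}$. The images $H\mu_\pm$ are the equilibrium states for $S$ of*

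$$\phi_+=\sum_i\phi_i,\qquad\phi_-=\phi_+-\sigma\circ h.$$

*Here $\sigma=\sum_i\sigma^{(i)}$, the functions $\phi_i$ and $\sigma^{(i)}\circ h$ are localized at $i$, and $|\sigma_V-\sum_{i\in V}\sigma^{(i)}|\le C\varepsilon^2$. At fixed $L$, the functions $\phi_\pm$ and $\sigma_V\circ h$ are real analytic in $\varepsilon$ as elements of a Hölder space.*

*Proof.* By the first entry of (2.4), $\widetilde S$ is a local diffeomorphism. It has degree one, so it is a diffeomorphism.

By the second entry, the equation $u=\varepsilon\mathcal Gf(y+u)$ along an orbit $S^ty$ is a contraction on bounded sequences. Its solution defines $h(y)=y+u_0$, with inverse (2.8). The same bound makes

$$\mathrm{shift}-\partial\widetilde S=(\mathrm{shift}-S)(1-\varepsilon\mathcal G\partial f)$$

invertible on continuous vector fields. This is Mather's criterion for the Anosov property, [Ma].

Define

$$\sigma^{(i)}=-\mathrm{tr}\,[\log(1+\varepsilon S^{-1}\partial f)]_{ii},\qquad\phi_i=-\mathrm{tr}\,[\log(1-\varepsilon\mathcal G\partial f)]_{(i,0),(i,0)},$$

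the second along the orbit of $h(y)$. The two sums in (2.4), multiplied by $|\varepsilon|$, stay below 1 after insertion of weights $e^{\kappa(|j|+|t|)}$ with $\kappa$ small. A Neumann series then gives (2.7) for the components of $u_0$, and the logarithmic series give it for $\phi_i$ and $\sigma^{(i)}\circ h$. The difference $\sigma_V-\sum_{i\in V}\sigma^{(i)}$ consists of closed walks that cross an end of $V$, so it is $O(\varepsilon^2)$. All these bounds persist for complex $\varepsilon$ near a real value, which gives analyticity.

On an orbit of period $n$,

$$|\det(1-\partial\widetilde S^n)|=|\det(1-S^n)|\,\det(1-\varepsilon\mathcal G\partial f),$$

where the last operator acts on $n$-periodic sequences. Replace $n$ by $kn$, take logarithms, divide by $k$ and let $k\to\infty$. This shows that $-\log J^u\circ h$ and $\phi_+-L\log\Lambda$ have the same periodic sums, where $J^u$ is the unstable Jacobian. By Livšic's theorem they are cohomologous. Finally, $\mu_+$ and $\mu_-$ are the equilibrium states of $-\log J^u$ and $-\log J^u-\sigma$. ∎

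Since $|\varepsilon f_i|<\pi$, the term $\varepsilon f_i(\widetilde S^tx)$ is determined by $x_i(t+1)-Sx_i(t)$. Hence $H_V=(H_i)_{i\in V}$ *can be computed from the trajectory of the subsystem alone*, with exponentially decaying dependence on distant times.

## 3 Analytical results

**Theorem 1 (exact local fluctuation theorem).** *Let $|\varepsilon|<\varepsilon_*$ and $1\le V\le L$. There is a Hölder function $\hat\sigma_V$ on $\mathbb T^{2V}$ such that the rate*

$$\hat\eta_V(x,y)=\hat\sigma_V(H_Vx)-\hat\sigma_V(H_V\widetilde S^{-1}y)$$

*has the following properties.*

*(a) It differs from (2.2) by a boundary term: $|\hat\eta_V-\eta_V|\le C|\varepsilon|$.*

*(b) Let $\Sigma_\tau=\sum_{t=0}^{\tau-1}\hat\eta_V\circ\mathcal S^t$. There is $K$ such that, for all $\tau$ and all real $a\le b$,*

$$\mu\big(\Sigma_\tau\in[a,b]\big)\le e^{b+K}\,\mu\big(\Sigma_\tau\in[-b-K,-a+K]\big).\tag{3.1}$$

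*There is $\varepsilon_0>0$, independent of $V$ and $L$, such that $K\le CV$ for $|\varepsilon|\le\varepsilon_0$.*

*(c) For every Hölder function $R$ of $(H_Vx,H_Vy)$ one has $\Gamma(R-\hat\eta_V)=\Gamma(R\circ\mathcal I)$. Among such functions, this property determines $\hat\eta_V$ up to a coboundary.*

*(d) For the chain (2.5), the bound in (a) improves to $C\varepsilon^2$. The mean of $\hat\eta_V$ is positive for $0<|\varepsilon|\le\varepsilon_0$. For each $L$ and $V$ it is positive throughout $(-1/9,1/9)$ outside a discrete set.*

Exchanging the signs of $a$ and $b$ in (3.1) gives the reverse inequality. Thus (3.1) is (1.1) with a remainder independent of $\tau$. Property (c) is the analogue, for a subsystem, of the joint fluctuation relations of [G2].

We next consider the uncorrected rate. Define

$$d_i=\mathrm{tr}(S^{-1}\partial_if_i),\qquad D_{ij}=\sum_{t\in\mathbb Z}\int d_i\cdot d_j\circ S^t\,dx,$$

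where $dx$ is normalized Lebesgue measure. Let $D_{VV}=\sum_{i,j\in V}D_{ij}$ and $D_{VL}=\sum_{i\in V}\sum_jD_{ij}$.

**Theorem 2 (general coupling).** *Fix $V$ and suppose that $D_{VV}$ and $D_{VL}$ are nonzero. Then, uniformly in $L$ and for bounded $p$,*

$$\mathsf x(p)=\frac{D_{VL}}{D_{VV}}\,p+O(\varepsilon).\tag{3.2}$$

This proves, in the weak coupling limit, the slope proposed in [MS]. In the chain of [GP] one has $D_{ij}=\frac92\delta_{ij}$, so the finite size effect appears only at higher order.

Following [GP], write the asymptotic variance of $p$ as $A/(\tau V)$. A Gaussian law obeying the fluctuation relation would have $A$ equal to $A_0=2/\eta_+$.

**Theorem 3 (the chain of [GP]).** *Consider (2.5) with $1\le V<L$, and put $q=s(s-1)$. As $\varepsilon\to0$, uniformly in $V$ and $L$ and for bounded $s$ and $p$,*

$$\lambda_V(s)=\tfrac92V\varepsilon^2q+\varepsilon^4\Big[V\big(\tfrac{101}8q-\tfrac{81}{32}q^2\big)-\tfrac{25}2q+7s\Big]+O(V\varepsilon^5),\tag{3.3}$$

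$$\lambda_V(s)-\lambda_V(1-s)=7(2s-1)\,\varepsilon^4+O(\varepsilon^6),\tag{3.4}$$

$$\mathsf x(p)=\Big(1-\frac{14\,\varepsilon^2}{9V}\Big)p+O\Big(\frac{\varepsilon^4}V\Big),\tag{3.5}$$

$$\frac{A-A_0}{A_0}=\Big(\frac{14}{9V}-\frac9{16}\Big)\varepsilon^2+O(\varepsilon^3).\tag{3.6}$$

*For the whole chain, (3.3) holds without the terms $-\frac{25}2q+7s$, and (3.6) holds without $14/(9V)$. For each $V<L$, the fluctuation relation for $\eta_V$ fails for all $\varepsilon\in(-1/9,1/9)$ outside a discrete set.*

### 3.1 Proof of Theorem 1

Write a point of $\mathbb T^{2L}$ as $(z,w)$, where $z$ collects the sites in $V$. Let $\phi$ be either $\phi_+$ or $\phi_-$. We shall integrate out $w$. Put

$$\Delta_z(w)=\phi(z,w)-\phi(0,w).$$

The term of $\phi$ localized at $i$ contributes at most $C|\varepsilon|e^{-\kappa\,\mathrm{dist}(i,V)}$ to $\Delta_z$. Take the geometric mean of this bound and (2.7), and sum over $i$:

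$$|\Delta_z(w)-\Delta_z(w')|\le C|\varepsilon|\sum_{j\notin V,\,t}e^{-\frac\kappa4(\mathrm{dist}(j,V)+|t|)}\,d(S^tw_j,S^tw'_j)^{1/2}.\tag{3.7}$$

In particular the oscillation of $\Delta_z$ in $w$ is at most $C|\varepsilon|$. Also, (2.7) gives $\sup_w|\Delta_z-\Delta_{z'}|\le CVd(z,z')^\alpha$ for a fixed $\alpha>0$, where $d$ is the maximum of the distances over the sites.

**The effective potential.** For $r\in[0,1]$ let

$$\Phi_t(w)=\phi(0,S^tw)+r\,\Delta_{S^tz}(S^tw).$$

For a finite interval of times $I$, let $\langle\cdot\rangle_{I,r,z}$ be the probability measure proportional to $\exp(\sum_{t\in I}\Phi_t)\,dw$. Appendix B shows that in these measures

$$|\mathrm{Cov}(\Delta_z,\Phi_t)|\le K_1\theta^{|t|},\qquad\theta<1.\tag{3.8}$$

The bound also holds if the terms of the exponent are multiplied by arbitrary numbers in $[0,1]$. The constants $K_1,\theta$ are independent of $I,r,z$, and for $|\varepsilon|\le\varepsilon_0$ they are independent of $V$ and $L$.

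Define $\psi_I(z)=\int_0^1\langle\Delta_z\rangle_{I,r,z}\,dr$. Adding a time $t$ to $I$ changes $\psi_I$ by at most $K_1\theta^{|t|}$, as one sees by switching on $\Phi_t$ linearly. Hence $\psi_I$ has a limit $\psi$ as $I\uparrow\mathbb Z$, and

$$|\psi-\psi_I|\le K_2\,\theta^{\mathrm{dist}(0,I^c)},\qquad K_2=\frac{2K_1}{1-\theta}.$$

For $I=[-m,m]$, the bounds on $\Delta_z$ give $|\psi_I(z)-\psi_I(z')|\le CV\Lambda^md(z,z')^\alpha$. Choose $m$ to be a small multiple of $|\log d(z,z')|$. Then $\psi$ is Hölder, with norm at most $C(V+K_2)$ and an exponent depending only on $\alpha,\theta,\Lambda$.

Let $Y_n(z)=\int\exp\big(\sum_{t=0}^{n-1}\phi(S^tz,S^tw)\big)dw$ and $I=[0,n-1]$. Differentiating in $r$ and using the invariance of $dw$, we find

$$\log\frac{Y_n(z)}{Y_n(0)}=\sum_{t=0}^{n-1}\psi_{I-t}(S^tz)=\sum_{t=0}^{n-1}\psi(S^tz)+O(1),\tag{3.9}$$

uniformly in $n$ and $z$. For a toral automorphism, the pressure equals the topological entropy plus the growth rate of the Lebesgue integral of the exponentiated time sum. So (3.9) implies that $P(\phi+R)-P(\psi+R)$ does not depend on the Hölder function $R(z)$.

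Differentiating in $R$ shows that $\nu_\pm=H_V\mu_\pm$ is the equilibrium state of the potential $\psi_\pm$ built from $\phi_\pm$. We define

$$\hat\sigma_V=\psi_+-\psi_-.\tag{3.10}$$

**Proof of (a).** By (3.7), $\psi_\pm(z)=\Delta^\pm_z(w)+O(\varepsilon)$ for every $w$. Therefore

$$\hat\sigma_V(z)=\sigma(h(z,w))-\sigma(h(0,w))+O(\varepsilon).$$

By localization, $\sum_{i\notin V}\sigma^{(i)}\circ h$ varies by $O(\varepsilon)$ with $z$, and $\sum_{i\in V}\sigma^{(i)}\circ h$ varies by $O(\varepsilon)$ with $w$. Thus

$$\hat\sigma_V(z)=\sigma_V(h(z,w))-\sigma_V(h(0,0))+O(\varepsilon).$$

The constant cancels in $\hat\eta_V$.

**Proof of (b).** The pair $z=H_Vx$, $z'=H_V\widetilde S^{-\tau}y$ has law $\nu_+\times\nu_-$, and

$$\Sigma_\tau=\sum_{t=0}^{\tau-1}[\hat\sigma_V(S^tz)-\hat\sigma_V(S^tz')].$$

Use the product of single site Markov partitions. For a cylinder $E$ of length $\tau$ and $z\in E$, the Gibbs property reads

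$$\log\nu_\pm(E)=\sum_{t=0}^{\tau-1}\psi_\pm(S^tz)-\tau P(\psi_\pm)+O(K).$$

Its usual proof bounds $K$ by a constant times the Hölder norm of $\psi_\pm$ plus the logarithm of the number of symbols. The constant depends only on the Hölder exponent and on the single site partition. Thus $K=O(V)$ for $|\varepsilon|\le\varepsilon_0$.

It follows that, for $(z,z')\in E\times E'$,

$$\nu_+(E)\,\nu_-(E')=e^{\Sigma_\tau(z,z')+O(K)}\,\nu_+(E')\,\nu_-(E).$$

On $E'\times E$ the value of $\Sigma_\tau$ is $-\Sigma_\tau(z,z')+O(K)$. Summing over the pairs that meet $\{\Sigma_\tau\in[a,b]\}$, and enlarging $K$ by a fixed factor, gives (3.1).

**Proof of (c).** The law $\nu_+\times\nu_-$ of $(H_Vx,H_Vy)$ is the equilibrium state of $\Phi=\psi_+(z)+\psi_-(z')$ for $S\times S^{-1}$. Hence $\Gamma(R)=P(\Phi+R)-P(\Phi)$. The pressure is invariant under $\mathcal I$, and $\Phi\circ\mathcal I$ is cohomologous to $\Phi-\hat\eta_V$. This gives the identity.

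If $\eta'$ satisfies it too, then $\Gamma(R+\hat\eta_V-\eta')=\Gamma(R)$ for all $R$. The convex function $s\mapsto\Gamma(s(\hat\eta_V-\eta'))$ therefore vanishes at the integers, and so everywhere. Thus $\hat\eta_V-\eta'$ has zero mean and zero asymptotic variance, and is a coboundary.

**Proof of (d).** For (2.5), the parts of $\phi_i$ and $\sigma^{(i)}\circ h$ of first order in $\varepsilon$ depend only on the site $i$. The remainders are localized with $\varepsilon^2$ in place of $|\varepsilon|$. Single site terms do not contribute to the errors in the proof of (a), so these errors are $O(\varepsilon^2)$.

In particular,

$$\hat\sigma_V=\mathrm{const}-\varepsilon\sum_{i\in V}g_i+O(V\varepsilon^2).$$

For small $\varepsilon\ne0$, its value at the fixed point 0 differs from its Lebesgue average. It is therefore not cohomologous to a constant, and $\nu_+\neq\nu_-$.

The mean of $\hat\eta_V$ is $\int(\psi_+-\psi_-)\,d(\nu_+-\nu_-)$. By the variational principle it is positive whenever $\nu_+\ne\nu_-$. The integrals of Hölder functions against $\nu_\pm$ are analytic in $\varepsilon$ by Lemma 1, so $\nu_+=\nu_-$ can occur only on a discrete set. ∎

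### 3.2 A Fourier formula, and the proof of Theorem 2

Let

$$W=-s\,\sigma_V-s'(\sigma-\sigma_V),\qquad\Psi(s,s')=P(-\log J^u+W).$$

Since $\mu=\mu_+\times\mu_-$,

$$\lambda_V(s)=\Psi(s,0)+\Psi(1-s,1),\qquad\Psi(0,0)=\Psi(1,1)=0.\tag{3.11}$$

Expand the logarithm of the determinant in closed walks, and let $\ell_X$ collect the walks that visit exactly the set of sites $X$. Then $W=\sum_Xs_X\ell_X$, where $s_X=s$ if $X\subset V$ and $s_X=s'$ otherwise.

The pressure $\Psi$ is the growth rate of the periodic orbit sum

$$Z_n=\sum_{\widetilde S^nx=x}\frac{e^{\sum_tW(\widetilde S^tx)}}{|\det(1-\partial\widetilde S^n)|}=\sum_k\int\prod_{t\in\mathbb Z_n}e^{\,\mathrm ik_t\cdot(x_{t+1}-\widetilde Sx_t)+W(x_t)}\,dx_t,\tag{3.12}$$

where each $k_t$ runs over $\mathbb Z^{2L}$. To see the second equality, note that $(x_t)\mapsto(x_{t+1}-\widetilde Sx_t)$ is a covering map of a torus. Both sides are the value at 0 of the smooth density obtained by pushing forward $e^{\sum_t W(x_t)}\prod_t dx_t$.

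Appendix A proves the following.

**Lemma 2.** *For each $s_0$ there is a complex disc of values of $\varepsilon$, centered at 0 and independent of $V$ and $L$, with the following properties. On this disc, for complex $|s|,|s'|\le s_0$, the function $n^{-1}\log Z_n$ converges uniformly to an analytic extension of $\Psi$. Moreover,*

$$|\lambda_V(s)|\le CV,\qquad|\lambda_V(s)-\lambda_V(1-s)|\le C.$$

By Cauchy's estimates it is now enough to compute Taylor coefficients. The remainders will be uniform.

We have $W=\varepsilon\big(s\sum_{i\in V}d_i+s'\sum_{i\notin V}d_i\big)+O(\varepsilon^2)$, and $W$ is linear in $(s,s')$. Expand the pressure around Lebesgue measure. Through second order in $\varepsilon$, $\Psi$ equals $\frac12\varepsilon^2\sum_{i,j}D_{ij}s_{\{i\}}s_{\{j\}}$ plus an affine function of $(s,s')$. The affine part cancels in

$$\lambda_V(s)=[\Psi(s,0)-\Psi(0,0)]+[\Psi(1-s,1)-\Psi(1,1)].$$

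Hence

$$\lambda_V(s)=\varepsilon^2(D_{VV}s^2-D_{VL}s)+O(V\varepsilon^3).$$

The Legendre transform (2.3) gives (3.2). ∎

### 3.3 Proof of Theorem 3

**Reduction to one and two sites.** After a unimodular change of the integers $k$, the phase in (3.12) is

$$\sum_tm_t\cdot(\beta_{t+1}-\gamma_t-\varepsilon TF_t)+\sum_tm'_t\cdot(\gamma_{t+1}-\beta_{t+1}-2\gamma_t+\beta_t).\tag{3.13}$$

Attach a separate parameter $\varepsilon_j$ to $F_j$ and $g_j$. Each power of $\varepsilon_j$ brings one Fourier mode $\pm\beta_{j,t}$ or $\pm\gamma_{j,t}$. Let $N_j$ be the sum of the absolute values of the coefficients of the variables of site $j$ in the linear part of (3.13). A term of degree $n_j$ in $\varepsilon_j$ vanishes unless $n_j\ge N_j$ and $n_j-N_j$ is even.

If $m'_j=0$, then $N_j=2\|m_j\|_1$ is even. We claim that $N_j\ge5$ if $m'_j\ne0$ and $n$ is large.

Identifying $\gamma_t$ with $\beta_{t+1}$ does not increase the sum of absolute values. It leaves the coefficients $c_t=m'_{j,t}-3m'_{j,t-1}+m'_{j,t-2}$, which satisfy $\|m'_j\|_1\le\|c\|_1$. If $N_j\le4$, the support of $m'_j$ therefore has a long gap, and we may regard $c$ as a nonzero sequence on $\mathbb Z$. It then satisfies

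$$\sum_tc_t\Lambda^t=0,\qquad\|c\|_1\le4,\qquad\Lambda=\tfrac12(3+\sqrt5).$$

A top coefficient of modulus at least 2 cannot be cancelled by the others. A top coefficient of modulus 1 would express $\Lambda$ as a sum of at most three terms $\pm\Lambda^{-a}$ with $a\ge0$. Such a sum is either an integer or at most $2+\Lambda^{-1}<\Lambda$. This proves the claim.

Through order five, the only monomials in $Z_n$ and $\log Z_n$ are therefore $\varepsilon_j^2$, $\varepsilon_j^4$, $\varepsilon_j^5$ and $\varepsilon_i^2\varepsilon_j^2$. To compute one of them, set the other parameters to zero, which removes their sites from (3.12). For two nonadjacent sites $Z_n$ factorizes. Writing $s_j=s_{\{j\}}$, we obtain

$$\Psi=\sum_j\big[\varepsilon^2Q_2(s_j)+\varepsilon^4Q_4(s_j)+\varepsilon^5Q_5(s_j)\big]+\varepsilon^4\sum_jB(s_j,s_{j+1},s_{\{j,j+1\}})+O(\varepsilon^6).\tag{3.14}$$

Through order four only $m'=0$ contributes. Then $Z_n=\mathrm{Tr}\,M^n$ with

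$$M(l,m)=\big\langle e^{\,\mathrm il\cdot\beta-\mathrm im\cdot(\gamma+\varepsilon TF)}\,e^W\big\rangle=O(\varepsilon^{|l|+|m|}),$$

where the brackets denote the uniform average over $\beta,\gamma$. Decompose the closed paths in the trace at their visits to 0. Through order four, $\Psi=\log\rho$, where

$$\rho=M(0,0)+\frac1\rho\sum_{m\ne0}M(0,m)M(m,0)+\frac1{\rho^2}\sum_{l,m\ne0}M(0,l)M(l,m)M(m,0).\tag{3.15}$$

**One site.** Here $e^W=(1+\varepsilon g)^s$. Besides quadratic averages, we need

$$\langle g^4\rangle=\tfrac{99}8,\quad\langle g^3\cos\beta\rangle=\tfrac92,\quad\langle g^3\cos\gamma\rangle=\tfrac{27}8,$$
$$\langle g^2F\sin\gamma\rangle=\langle F^3\sin\gamma\rangle=\tfrac98,\quad\langle gF^2\cos\gamma\rangle=\tfrac38.$$

To the required orders they give

$$\begin{aligned}
M(0,0)&=1+\tfrac52\tbinom s2\varepsilon^2+\tfrac{99}8\tbinom s4\varepsilon^4,\\
M(\pm1,0)&=s\varepsilon+\tfrac92\tbinom s3\varepsilon^3,\\
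M(0,\pm1)&=\tfrac12(s-1)\varepsilon+\tfrac3{16}(s-1)(3s^2-9s-1)\varepsilon^3,\\
M(\pm2,0)&=\tbinom s2\varepsilon^2,\qquad M(0,\pm2)=\tfrac18(s-1)(s-4)\varepsilon^2,\\
\textstyle\sum_{l,m=\pm1}M(l,m)&=2s(s-2)\varepsilon^2.
\end{aligned}$$

Substitution in (3.15) yields $Q_2=\frac94q$ and

$$\begin{aligned}
Q_4/q={}&\tfrac{33}{64}(s-2)(s-3)+\tfrac38(3s^2-9s-1)+\tfrac34(s-1)(s-2)\\
&+\tfrac18(s-1)(s-4)+s(s-2)-\tfrac94q-\tfrac{81}{32}q\\
={}&\tfrac1{64}(302-387s-81s^2).
\end{aligned}$$

The last two terms of the first expression come from the factor $1/\rho$ and from the logarithm. Consequently

$$Q_4(s)+Q_4(1-s)=\tfrac{17}8q-\tfrac{81}{32}q^2.\tag{3.16}$$

**Two adjacent sites.** Let the site exponents be $a,b$ and the bond exponent be $r$. Then

$$e^W=(1+\varepsilon_1g_1)^{a-r}(1+\varepsilon_2g_2)^{b-r}(1+\varepsilon_1g_1+\varepsilon_2g_2)^r,$$

and the coupling part of the phase is $-(m_1+m_2)(\varepsilon_1F_1+\varepsilon_2F_2)$.

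For two uncoupled sites, $\log\rho$ has no mixed term. So $B$ is the excess of the $\varepsilon_1^2\varepsilon_2^2$ coefficient in (3.15) over its uncoupled value. In $e^W$, the excesses of the coefficients of $g_1g_2$, $g_1g_2^2$ and $g_1^2g_2^2$ are respectively

$$-r,\qquad-r(b-1),\qquad\tbinom r2-r(a-1)(b-1).$$

Use $\langle g^2\rangle=\frac52$, $\langle F^2\rangle=1$ and $\langle gF\rangle=0$. The matrix elements needed are as follows.

- For $m=(\pm1,0)$, the $\varepsilon_1\varepsilon_2^2$ coefficients of $M(m,0)$ and $M(0,m)$ have excesses $-\frac52r(b-1)$ and $-\frac54r(b-1)-\frac14(a-1)$.
- For $m=(\pm1,\pm1)$, the $\varepsilon_1\varepsilon_2$ coefficient of $M(m,0)$ is $ab-r$. That of $M(0,m)$ is $\frac14(ab-r)$ for opposite signs, and $\frac14(ab-r)+1-\frac12(a+b)$ for equal signs.
- The sum of $M(l,m)$ over $l=(\pm1,0)$ and $m=(0,\pm1)$ has $\varepsilon_1\varepsilon_2$ coefficient $2(ab-r-a)$, with excess $-2r$.

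The contributions to $B$ are then:

| Intermediate states in (3.15) | Contribution |
|---|---|
| none | $\frac{25}4\big[\binom r2-r(a-1)(b-1)\big]$ |
| $(\pm1,0)$ | $-\frac52r(b-1)(2a-1)-\frac12a(a-1)$ |
| $(0,\pm1)$ | $-\frac52r(a-1)(2b-1)-\frac12b(b-1)$ |
| $(\pm1,\pm1)$ | $(1-r)(ab-r)-r(a-1)(b-1)$ |
| $(\pm1,0)$ and $(0,\pm1)$, in either order | $-r(a-1)b-ra(b-1)$ |

Their sum is

$$\begin{aligned}B(a,b,r)={}&-\tfrac{49}4r(a-1)(b-1)-\tfrac72r(2ab-a-b)+\tfrac{25}8r(r-1)\\&+(1-r)(ab-r)-\tfrac12\big[a(a-1)+b(b-1)\big].\end{aligned}\tag{3.17}$$

**Assembling the terms.** Insert (3.14) in (3.11). Sites and bonds outside $V$ contribute zero, because $\Psi(0,0)=\Psi(1,1)=0$ holds for one and two sites as well. Each site of $V$ contributes $\frac92q$ at second order and (3.16) at fourth order. At fourth order, each of the $V-1$ inner bonds contributes

$$B(s,s,s)+B(1-s,1-s,1-s)=\tfrac{21}2q,$$

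and each of the two boundary bonds contributes

$$B(s,0,0)+B(1-s,1,1)=-q+\tfrac72s.$$

This gives (3.3). For the whole chain there are $L$ inner bonds and no boundary bonds. The fifth order term $V[Q_5(s)+Q_5(1-s)]$ is symmetric under $s\mapsto1-s$, which gives (3.4). Lemma 2 makes both remainders uniform.

Since $A/A_0=-\lambda_V''(0)/(2\lambda_V'(0))$, formula (3.6) follows from (3.3).

To prove (3.5), define for $|r|\le1$

$$\ell_r(s)=\frac{(1+r)\lambda_V(s)+(1-r)\lambda_V(1-s)}{2V\varepsilon^2},\qquad y=\frac{p\,\eta_+}{\varepsilon^2}=\tfrac92p+O(\varepsilon^2).$$

Together with its derivatives, $\ell_r$ equals $\frac92q+O(\varepsilon^2)$ on bounded sets. So $\ell_r(s)+sy$ has a nondegenerate minimum $\mathcal L_r$ at $s_r=\frac12(1-p)+O(\varepsilon^2)$. By convexity this minimum is global for $r=\pm1$. Hence $\zeta(p)=V\varepsilon^2\mathcal L_1$ and $\zeta(-p)=V\varepsilon^2(\mathcal L_{-1}-y)$. By (3.4),

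$$\mathcal L_1-\mathcal L_{-1}=\int_{-1}^1(\partial_r\ell_r)(s_r)\,dr=-\frac{7p\,\varepsilon^2}V+O\Big(\frac{\varepsilon^4}V\Big).$$

Dividing $y+\mathcal L_1-\mathcal L_{-1}$ by $\eta_+/\varepsilon^2$ gives (3.5).

Finally, the fluctuation relation requires $\lambda_V(1)=\lambda_V(0)=0$. By Lemma 1, $\lambda_V(1)$ is real analytic in $\varepsilon\in(-1/9,1/9)$. By (3.4) it is not identically zero, so its zeros are discrete. ∎

## 4 Conclusions

**(1)** A subsystem of any size obeys an exact fluctuation theorem once its entropy creation rate includes the boundary term of Theorem 1. Without that term the remainder in (1.1) cannot be made $o(\tau)$. In particular, at weak coupling the slope measured in [GP] does not tend to 1 as $\tau\to\infty$.

**(2)** The smallness of the effect in [GP] is explained by the absence of correlations between the divergences $d_i$ at different sites. At $\varepsilon=0.1$ the leading terms of Theorem 3 take these values:

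| | $V=1$ | $V=3$ | $V=6$ | whole chain |
|---|---|---|---|---|
| slope | 0.984 | 0.995 | 0.997 | 1 |
| $(A-A_0)/A_0$ | $+0.99\%$ | $-0.04\%$ | $-0.30\%$ | $-0.56\%$ |

The variance deviations are comparable with the reported 1%. They have two sources: the boundary gives $14/(9V)$, and the non-Gaussian bulk gives $-9/16$. Indeed, by (3.3) the fourth cumulant per unit time is $-\frac{243}4V\varepsilon^4+O(V\varepsilon^5)$, so the fluctuations are not Gaussian.

**(3)** Small finite size effects are not a general property of weakly coupled chains. Take $S=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, write $x_i=(\xi_i,\xi_i')$, and use the diffusive coupling

$$f_i=\big(\sin(\xi_{i+1}-\xi_i)+\sin(\xi_{i-1}-\xi_i),\ 0\big).$$

Then $D_{ii}=4$, $D_{i,i\pm1}=2$, and the other covariances vanish. By Theorem 2 the slope for $V<L$ tends to $2V/(2V-1)$ as $\varepsilon\to0$. For a single site this limit is 2.

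**(4)** Sharing the boundary terms of the Jacobian differently does not restore the symmetry for (2.5). If a fraction $\theta$ of each boundary bond term $\ell_{\{j,j+1\}}$ is assigned to $V$, then (3.17) gives

$$\lambda_V(1)=\big[7-\tfrac{33}2\theta(1-\theta)\big]\varepsilon^4+O(\varepsilon^6).$$

The coefficient is at least $23/8$ for every $\theta$.

**(5)** We have not computed $\varepsilon_0$ or the constants in the remainders. The table therefore lists leading terms and gives no certified values at $\varepsilon=0.1$. Theorem 1 does hold at $\varepsilon=0.1$, but there $K$ may depend on $L$, and we have not located the exceptional discrete sets. The value $\varepsilon=0.15$, also tried in [GP], lies beyond the range in which the map is a diffeomorphism.

## A Appendix: Uniform remainders

We prove Lemma 2. In (3.12) write

$$e^{W(x_t)}=\prod_X\big[1+(e^{s_X\ell_X(x_t)}-1)\big]$$

and expand. A term of the resulting sum is a collection of objects of two kinds:

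- a nonzero multiplier $k_{i,t}\in\mathbb Z^2$, supported on $(i,t)$, $(i\pm1,t)$ and $(i,t+1)$;
- a factor $e^{s_X\ell_X(x_t)}-1$, supported at time $t$ on $X$ and its neighbors.

The integral factorizes over the groups of objects connected by overlapping supports. So $Z_n$ is the partition function of a gas of polymers with disjoint supports.

In the integral of one polymer, the linear part of the phase has coefficients $\hat k_{i,t}=k_{i,t-1}-S^{\mathsf T}k_{i,t}$. Inverting this relation with the Green function gives $\|k\|_1\le c\|\hat k\|_1$, with $c$ independent of $n$ and $L$. Shift each integration variable by $\mathrm i\varrho$ times the sign of its coefficient. This produces a factor $e^{-\varrho\|\hat k\|_1}$.

On the shifted contour $f$ and its derivatives are bounded. A closed walk visiting $X$ has at least $|X|$ steps, so $|\ell_X|\le(C_\varrho|\varepsilon|)^{|X|}$ for small $\varepsilon$. The activity of the polymer is therefore at most the product, over its objects $o$, of the weights

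$$\mathrm{wt}(o)=e^{-(\varrho/c-C_\varrho|\varepsilon|)\,|k_{i,t}|}\qquad\text{or}\qquad\mathrm{wt}(o)=(C_\varrho|\varepsilon|)^{|X|}.$$

Here $C_\varrho$ may depend on $s_0$. The sets $X$ are arcs, and at most $m$ arcs of length $m$ contain a given site. Choose $\varrho$ large and then $|\varepsilon|$ small. For every space–time point $v$ we obtain

$$\sum_{o\ni v}\mathrm{wt}(o)\,e^{3|o|}\le1,$$

where $|o|$ is the size of the support.

Let $\|\gamma\|$ be the sum of the sizes of the objects in a polymer $\gamma$. Summing over spanning trees, by induction on their depth, gives

$$\sum_{\gamma\ni v}|\text{activity}(\gamma)|\,e^{2\|\gamma\|}\le1.$$

This implies the Kotecký–Preiss condition, [KP]. Their theorem writes $\log Z_n$ as a sum over connected clusters of polymers. The terms are analytic in the parameters, and those containing a given point satisfy

$$\sum|\text{term}|\,e^{\text{size of the cluster}}\le C.$$

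Clusters that wind around the time circle are exponentially small in $n$. Hence $n^{-1}\log Z_n$ converges uniformly to the sum over clusters modulo time translation.

A cluster contributes to $\Psi(s,s')-\Psi(\tilde s,s')$ only if it contains a set $X\subset V$. By (3.11), this gives $|\lambda_V|\le CV$. Next,

$$\lambda_V(s)-\lambda_V(1-s)=[\Psi(s,0)-\Psi(1-s,0)]-[\Psi(s,1)-\Psi(1-s,1)].$$

A cluster contributes to this double difference only if it contains both a set $X\subset V$ and a set $X'\not\subset V$. Being connected, it must pass through an end of $V$. The sum of such clusters is bounded by $C$. ∎

## B Appendix: Decay of correlations

We prove (3.8). Code each coordinate $w_j$ by a Markov partition of $S$. Under Lebesgue measure its symbols form a mixing Markov chain, independently for different $j$. The measures in (3.8) have density proportional to $e^{\mathcal H}$, where $\mathcal H$ is a finite sum over times of uniformly Hölder functions.

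**Fixed $L$ and any $|\varepsilon|<\varepsilon_*$.** Consider the conditional law of the symbol at a given time, given the past. By bounded distortion and mixing, every allowed transition has probability bounded below.

Suppose two pasts share their last $m\ge1$ symbols. For a common continuation, the difference between the two values of $\mathcal H$ depends on that continuation by at most $O(\theta_1^m)$, with $\theta_1<1$. The two conditional laws therefore have ratio $e^{O(\theta_1^m)}$.

Now couple two copies with arbitrary pasts, as in [BrFG]. They can be joined in a bounded number of steps with probability bounded below. After they have agreed for $m$ steps, they separate at the next step with probability at most $\min\{1-c,\,O(\theta_1^m)\}$ for some $c>0$. So each attempt succeeds forever with probability bounded below, and the duration of a failed attempt has an exponential tail. The time of the last disagreement then has an exponential tail too.

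Approximate $\Delta_z$ and $\Phi_t$ by functions of the symbols within distance $|t|/3$ of the times 0 and $t$. The coupling gives (3.8), with constants that may depend on $L$.

**Small $\varepsilon$, uniformly in $V$ and $L$.** We use a decimation in time, as in [BFG]. Let $\Pi$ and $\pi$ be the transition matrix and the stationary law of the single site chain $(a_t)$. For large $N$,

$$\Pi^N(a,b)=\pi(b)\,e^{J(a,b)},$$

with $J$ as small as we wish.

Realize the path between times $kN$ and $(k+1)N$ as a function of its endpoints and of an independent uniform variable $U_k$. At each point $v=(j,k)$ put the spin $(a_{kN},U_k)$ of the chain $j$. These spins have no hard constraints. Their law is a Gibbs state with product reference measure and nearest neighbor interaction $J$.

Let $\delta_v$ denote the oscillation under a change of the spin at $v$. Such a change moves $S^tw_j$ by at most $C_N\Lambda^{-|t-kN|}$. By (2.7), a term of $\mathcal H$ localized at site $i$ and time $t$ therefore satisfies

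$$\delta_v\le C_N|\varepsilon|\,e^{-\kappa'(|i-j|+|k-t/N|)}$$

for a fixed $\kappa'\in(0,1)$. Its mixed oscillation in two spins $v,v'$ is at most $2\min(\delta_v,\delta_{v'})$.

The Dobrushin coefficient $c_{vv'}$ is bounded by the mixed oscillation of the total Hamiltonian. Summing over $i$ and $t$, we get

$$\sum_{v'}c_{vv'}\,e^{\kappa'|v-v'|/8}\le C\sup|J|+C_N|\varepsilon|.$$

Choose $N$ and then $\varepsilon_0$ so that the right side is at most $1/2$.

Under Dobrushin's condition, bounded quasilocal functions satisfy the covariance estimate of [Ge, Ch. 8]:

$$|\mathrm{Cov}(R,R')|\le\tfrac14\sum_{v,v'}\delta_vR\,\Big(\sum_{m\ge0}c^m\Big)_{vv'}\,\delta_{v'}R'.$$

By (3.7), $\delta_v\Delta_z$ decays exponentially in $\mathrm{dist}(j,V)+|k|$. By (2.7), $\delta_v\Phi_t$ decays exponentially in $|k-t/N|$, uniformly in $j$. The weighted row sums of $\sum_mc^m$ are at most 2, and $V$ has only two ends. This gives (3.8) with constants independent of $V$ and $L$. ∎
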